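\documentclass{amsart}
\usepackage[hmargin=30mm, vmargin=30mm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem*{notation}{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
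\newcommand{\LLL}{\mathcal{L}}
\newcommand{\WW}{\widehat{\mathcal{W}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\su}{sum}
\DeclareMathOperator{\pol}{pol}

\begin{document}
\renewcommand{\proofname}{{\bf Proof}}

\title[Positive energy for arbitrary derivations]{The positive energy condition for arbitrary derivations\\ of doubly extended Hilbert loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a double extension of a twisted or untwisted loop algebra over a simple Hilbert--Lie algebra, and let $\rho_\la$ be a unitary highest weight representation of $\g$ of nonzero level. Marquis and Neeb proved that, degenerate cases aside, $\rho_\la$ has positive energy for a diagonal derivation exactly when this derivation is a summable perturbation of one of minimal energy.

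We solve the same problem for all continuous derivations $D$ of $\g$. The answer needs one more term: positive energy holds exactly when $D=D_{\min}+\ad(x+|D_{\min}|^{1/2}y)$, where $D_{\min}$ has minimal energy, $x$ is a trace class loop and $y$ is a Hilbert--Schmidt loop. This rests on a closed formula for the minimal energy, which holds for all seven locally affine root systems and all real weights of nonzero level. For diagonal derivations, the formula gives the exact range of weights for which the theorem of Marquis and Neeb holds, and the optimal bound for the summable part.
\end{abstract}

\maketitle

\section{Introduction}
A unitary representation of a Lie group that is covariant for a one-parameter group of automorphisms comes with a Hamiltonian. It has \emph{positive energy} when this Hamiltonian is bounded from below. Infinitesimally, one is given a unitary representation $\rho$ of a Lie algebra $\g$, a derivation $D$ of $\g$, and a symmetric operator $H$ with $[iH,\rho(x)]=\rho(Dx)$ for $x\in\g$. For highest weight representations $\rho_\la$, the problem is to find all pairs $(\la,D)$ of positive energy.

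Marquis and Neeb treated this problem for derivations that vanish on the Cartan subalgebra, first for locally finite Lie algebras \cite{MN16} and then for double extensions of Hilbert loop algebras \cite{MN17b}. The non-diagonal case is raised, in the locally finite setting, in the introduction of \cite{MN16}. Inner derivations of doubly extended Hilbert loop algebras enter Neeb's classification of semibounded representations \cite{Ne14}, and Neeb and Russo \cite{NR24} study covariant representations of Hilbert--Lie groups for general one-parameter groups. The purpose of this paper is to settle the problem of \cite{MN17b} for every continuous derivation, and to compute the bottom of the spectrum.

\smallskip

Here is the setting. Let $\kk$ be an infinite-dimensional simple Hilbert--Lie algebra, and let $\psi$ be the identity or one of the three standard involutions of \cite[\S2.2]{Ne14}. Let $\LLL$ be the Fr\'echet--Lie algebra of smooth $\psi$-twisted loops in $\kk$. We identify a Cartan subalgebra of $\kk^\psi$ with $i\ell^2(J)$. For a real \emph{slant} $\nu\in\ell^\infty(J)$, put $D_\nu x=x'+i[\nu,x]$. The corresponding \emph{affinisation} is $\g=\RR\oplus\LLL\oplus\RR$, with bracket
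$$[(z_1,x_1,t_1),(z_2,x_2,t_2)]=(\langle D_\nu x_1,x_2\rangle,\ [x_1,x_2]+t_1D_\nu x_2-t_2D_\nu x_1,\ 0).$$
Its root system has one of the types $A_J^{(1)}$, $B_J^{(1)}$, $C_J^{(1)}$, $D_J^{(1)}$, $B_J^{(2)}$, $C_J^{(2)}$, $BC_J^{(2)}$. We denote its Weyl group by $\WW$, and put $\bc=(i,0,0)$ and $\bd=(0,0,-i)$. Allowing a slant covers all twists of finite order: by \cite[Theorem~A]{MN17a}, the affinisation for such a twist, with a suitable Cartan subalgebra, is isomorphic to one of the above.

A \emph{weight} is a triple $\la=(\la_c,\la^0,\la_d)\in\RR\times\RR^J\times\RR$, where $\la_c=\la(\bc)$ and $\la_d=\la(\bd)$. \emph{We always assume that $\la_c\neq0$.} A weight is \emph{continuous} if $\la^0\in\ell^2(J)$, and \emph{integral} if it is integer-valued on the coroots. Diagonal derivations correspond to \emph{characters} $\chi=\chi_c\bc+\chi^0+\chi_d\bd$ with $\chi^0\in\RR^J$. For $\nu=0$, $\la$ integral and $\la_c\chi_d>0$, the main result of \cite{MN17b} states that
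\begin{equation}\label{eqn:MN}
\inf\la(\WW.\chi-\chi)>-\infty\iff\chi=\chi_{\min}+\chi_{\su}.
\end{equation}
Here $\chi_{\min}$ has \emph{minimal energy}, meaning that the infimum is $0$, and $\chi_{\su}\in\ell^1(J)$. In \cite[Theorem~6.6]{MN17b}, integrality is weakened to \emph{$\ZZ$-discreteness}: the numbers $\la_j/\la_c-\nu_j$ form a finite set modulo $\ZZ$.

Now let $\la$ be continuous and integral, so that $\g$ has a unitary highest weight representation $\rho_\la$ with highest weight vector $v_\la$. (Continuity costs nothing, see Remark~\ref{rem:continuous}.) Any continuous derivation $D$ of $\g$ acts on $\LLL$ as the sum of $h_dD_\nu$, for some constant $h_d$, and a pointwise derivation. Call $D$ \emph{normalised} if $\la(D\bd)=0$. This is necessary for a Hamiltonian to exist, and it can be arranged by adding a multiple of the derivation $\bd\mapsto\bc$. Call $x\in\LLL$ \emph{summable} if it is a trigonometric polynomial with trace class coefficients.

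\begin{thmintro}\label{thm:A}
Let $\la$ be a continuous integral weight, and let $D$ be a normalised continuous derivation of $\g$. Then $\rho_\la$ extends to $\g\rtimes\RR D$, with a unique Hamiltonian $H_D$ satisfying $\langle v_\la,H_Dv_\la\rangle=0$, and $H_D$ is essentially self-adjoint. If $\la_ch_d\leq0$, then $H_D$ is bounded from below only for $D=0$. If $\la_ch_d>0$, the following are equivalent:
\begin{enumerate}
\item $H_D$ is bounded from below.
\item $D=D_{\min}+\ad\big(x+|D_{\min}|^{1/2}y\big)$ for some normalised continuous derivation $D_{\min}$ with $H_{D_{\min}}\geq0$, some summable $x\in\LLL$ and some $y\in\LLL$.
\end{enumerate}
\end{thmintro}

The operator $|D_{\min}|^{1/2}$ is formed in the $L^2$-completion of $\LLL$, and it preserves $\LLL$. For diagonal $D$ the proof gives $y=0$, which is \eqref{eqn:MN}. In general $y$ cannot be omitted, and not every inner perturbation of $D_{\min}$ has positive energy (Example~\ref{ex:third}).

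Theorem~\ref{thm:A} comes from a formula that needs no assumption on $\la$. The algebra $\LLL$ acts on a Hilbert space $\KK$ of vector-valued functions of $\tau\in\RR/2\pi\ZZ$. With $\partial=-i\,d/d\tau$, we consider the \emph{generators}
$$h=h_d(\partial+\nu)+\chi^0+\xi,$$
where $\chi^0\in\RR^J$ is a possibly unbounded diagonal operator and $\xi$ is a loop of bounded operators (see \S\ref{sub:PEC}). The maps $i\ad h$ include all diagonal derivations and all continuous ones. We attach to $\la$ and $h$ a \emph{minimal energy} $M(\la,h)\in[-\infty,0]$. It equals $\inf\la(\WW.\chi-\chi)$ in the diagonal case, and $\inf\Spec\overline{H_D}$ in the situation of Theorem~\ref{thm:A}. Put
$$a=\partial+\nu-\la^0/\la_c,\qquad b=h/h_d,$$
and define, in terms of spectral projections and the Hilbert--Schmidt norm,
$$N^+(s,t)=\|\one(b>t)\one(a<s)\|_2^2,\qquad N^-(s,t)=\|\one(b<t)\one(a\geq s)\|_2^2 .$$
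Let $\kappa=1$ in type $A_J^{(1)}$ and $\kappa=\frac12$ otherwise. Let $p=2$ in type $B_J^{(2)}$ and $p=1$ otherwise.

\begin{thmintro}\label{thm:B}
For every weight $\la$ and every generator $h$ with $\la_ch_d>0$,
$$M(\la,h)=-\kappa\la_ch_d\bigg(\int_0^p\!\!\int_\RR\min\big(N^+(s,t),N^-(s,t)\big)\,dt\,ds-\Pi(a,b)\bigg).$$
In particular, $M(\la,h)>-\infty$ if and only if the integral is finite.
\end{thmintro}

Here $\Pi(a,b)\in[0,1]$ is the explicit parity term \eqref{eqn:Pi}, which vanishes outside the types $B_J^{(1)}$, $D_J^{(1)}$ and $C_J^{(2)}$. For a diagonal derivation, the integral is finite exactly when the areas between the joint eigenvalues of $(a,b)$ and some periodic monotone curve are summable (Proposition~\ref{prop:area}). This also determines the range of validity of \eqref{eqn:MN} and its best quantitative form.

\begin{thmintro}\label{thm:C}
Let $\nu=0$, and let $\la$ be a weight.
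\begin{enumerate}
\item The equivalence \eqref{eqn:MN} holds for all $\chi$ with $\la_c\chi_d>0$ if and only if $\la$ is $\ZZ$-discrete.
\item If $\la$ is integral, the decomposition in \eqref{eqn:MN} can be chosen so that
$$\|\chi_{\su}\|_{\ell^1}\leq C\cdot\big|\inf\la(\WW.\chi-\chi)\big|,$$
with $C=\frac32$ in the types $B_J^{(1)}$, $D_J^{(1)}$, $C_J^{(2)}$ and $C=1$ in the other four. In each type, this is the smallest constant that works for all $\la$ and $\chi$.
\end{enumerate}
\end{thmintro}

Several ideas in the proofs come from elsewhere. The expression of the energy as a difference of squares appears, for diagonal derivations, in \cite[\S3.2]{MN17b}. Its conversion into an integral of counting functions is modelled on Hoeffding's covariance identity. Periodic monotone curves are the standard tool for optimal transport on the circle \cite{DSS10}. We use the index of a pair of projections \cite{ASS94} and its mod $2$ version \cite{AE83}. Lemma~\ref{lem:var} and the inequality \eqref{eqn:Bach} are familiar from the study of Fermi seas \cite{BBHS99,FLLS13}. Proofs of the forms we need are included.

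\section{Preliminaries}

\begin{notation}
Scalar products are linear in the second argument. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|_\infty$, $\|\cdot\|_1$ and $\|\cdot\|_2$. We write $P^\perp=1-P$ for a projection $P$, and $h_\pm\geq0$ for the positive and negative parts of a self-adjoint operator $h$.
\end{notation}

\subsection{Operator models for the seven types}\label{sub:models}
We put the standard realisations (see \cite[\S2.2]{Ne14}) in a uniform shape. Let $\TT=\RR/2\pi\ZZ$, with its invariant probability measure, and let $\HH=\ell^2(I,\CC)$, with basis $(f_i)_{i\in I}$. In type $A_J^{(1)}$ we take $I=J$, and all conditions involving $\Theta$ below are void. Otherwise $I=J\sqcup(-J)\sqcup I_0$, and $\theta$ is the antiunitary operator on $\HH$ with $\theta f_j=f_{-j}$ for $j\in J$, with $\theta f_i=f_i$ for $i\in I_0$, and with the square listed below. The last row defines a set $\CCC$ of \emph{centres}.
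$$\begin{array}{c|ccccccc}
&A_J^{(1)}&B_J^{(1)}&C_J^{(1)}&D_J^{(1)}&B_J^{(2)}&C_J^{(2)}&BC_J^{(2)}\\ \hline
|I_0|&&1&0&0&2&0&1\\
\theta^2&&1&-1&1&1&-1&1\\
\CCC&\varnothing&\frac12+\ZZ&\varnothing&\frac12\ZZ&\varnothing&\frac12+\ZZ&\varnothing
\end{array}$$
Let $\KK=L^2(\TT,\HH)$, except in type $B_J^{(2)}$. There $\KK$ is the subspace defined by $v(\tau+\pi)=Sv(\tau)$, where $S$ changes the sign of one of the two vectors $f_i$, $i\in I_0$. Put $(\Theta v)(\tau)=\theta v(\tau+\pi)$ in the types $C_J^{(2)}$ and $BC_J^{(2)}$, and $(\Theta v)(\tau)=\theta v(\tau)$ otherwise. Let $Z$ be multiplication by $e^{ip\tau}$.

A \emph{loop} is a smooth map $\TT\to B(\HH)$ whose multiplication operator preserves $\KK$. It is \emph{admissible} if it is self-adjoint and anticommutes with $\Theta$. Then $i\LLL$ consists of the admissible loops that are smooth as maps into the Hilbert--Schmidt operators. We use the scalar product $\langle x,y\rangle=\kappa\int_\TT\tr(x^*y)$ and its norm $\|\cdot\|$. A tuple $\zeta\in\RR^J$ acts by $\zeta f_{\pm j}=\pm\zeta_jf_{\pm j}$, and by $0$ on the $f_i$ with $i\in I_0$.

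The vectors $e^{in\tau}f_i$ that lie in $\KK$ form an orthonormal basis $(e_\omega)_{\omega\in\BB}$. Its \emph{labels} $\omega$ are the pairs $(\pm\epsilon_j,n)$ with $n\in p\ZZ$ (only the sign $+$ in type $A_J^{(1)}$) and, if $I_0\neq\varnothing$, the pairs $(0,n)$ with $n\in\ZZ$. The words \emph{diagonal} and \emph{matrix} refer to this basis. Let $\BB_0$ be a set of representatives of $\BB$ modulo $(0,p)$. For a label or root $\gamma=(\alpha,n)$, put $\gamma(\partial+\zeta)=n+\alpha(\zeta)$. Thus $\omega(\partial+\zeta)$ is the eigenvalue of $\partial+\zeta$ on $e_\omega$.

Two labels $(\epsilon_j,n)$ and $(-\epsilon_j,n')$ with $c=\frac12(n+n')\in\CCC$ form a \emph{mirror pair} with centre $c$. The lists of roots in \cite[\S2.1]{MN17b}, to which we add the imaginary roots $(0,n)$, $n\ne0$, show the following.
\begin{enumerate}
\item[(R)] Every root is a difference of two labels. The difference of two distinct labels is a multiple of a root if and only if they do not form a mirror pair.
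\end{enumerate}
For $c\in\CCC$, the antiunitary operator $\Theta_c=Z^{2c}\Theta$ satisfies $\Theta_c^2=1$. Indeed, $\Theta^2=1$ and $\Theta Z=Z\inv\Theta$ in the types $B_J^{(1)}$ and $D_J^{(1)}$, while $\Theta^2=-1$ and $\Theta Z=-Z\inv\Theta$ in type $C_J^{(2)}$.

\subsection{The positive energy condition}\label{sub:PEC}
A \emph{generator} is an operator $h=h_d(\partial+\nu)+\chi^0+\xi$ with $h_d\in\RR$, $\chi^0\in\RR^J$ and $\xi$ an admissible loop. It is self-adjoint on the domain of its diagonal part, and the span $\KK_0$ of the $e_\omega$ is a core. A character $\chi$ has the generator $\chi_d(\partial+\nu)+\chi^0$. Every generator $b$ with $b_d=1$, in particular $a=\partial+\nu-\la^0/\la_c$, satisfies
\begin{equation}\label{eqn:symm}
Z\inv bZ=b+p,\qquad\Theta b\Theta\inv=-b,\qquad\Theta_cb\Theta_c=2c-b\quad(c\in\CCC).
\end{equation}
The value of $\la$ on the coroot of a real root $\gamma=(\alpha,n)$ is
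\begin{equation}\label{eqn:coroot}
\la(\check\gamma)=-2\la_c\gamma(a)/(\alpha,\alpha).
\end{equation}
Note that $\la$ is $\ZZ$-discrete if and only if $\Spec a$ is discrete. Applying \eqref{eqn:coroot} to the roots $(\epsilon_j-\epsilon_{j'},n)$ shows that this holds for integral $\la$.

The letter $F$ denotes a finite subset of $J$ with $|F|\geq4$. Let $\KK_F\subseteq\KK$ consist of the functions with values in the span of the $f_{\pm j}$, $j\in F$, and the $f_i$, $i\in I_0$. A subscript $F$ on an operator denotes its compression to $\KK_F$. The elements $x\in\LLL$ with $x=x_F$ form a subalgebra $\LLL_F$, and we put $\g_F=\RR\oplus\LLL_F\oplus\RR$. For $X=z\bc+\eta+t\bd\in i\g_F$, set
$$\la(X)=\la_cz+\langle\la^0_F,\eta\rangle+\la_dt,\qquad\op(X)=t(\partial+\nu)_F+\eta .$$
The group $G_F$ generated by $\exp\LLL_F$ acts on $i\g_F$. This action preserves $t$ and $\|\eta\|^2-2zt$, and $\op(g.X)=g\op(X)g\inv$. For $t\neq0$ and $b=\op(X)/t$, completing the square therefore gives
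\begin{equation}\label{eqn:square}
\la(g.X-X)=\tfrac12\la_ct\big(\|gbg\inv-a_F\|^2-\|b-a_F\|^2\big).
\end{equation}

\begin{definition}
For a generator $h$, let $X_F\in i\g_F$ be determined by $\op(X_F)=h_F$ and $\la(X_F)=0$. Put
$$M_F(\la,h)=\inf_{g\in G_F}\la(g.X_F),\qquad M(\la,h)=\inf_FM_F(\la,h).$$
The pair $(\la,h)$ satisfies the \emph{positive energy condition} (PEC) if $M(\la,h)>-\infty$. It is \emph{of minimal energy} if $M(\la,h)=0$.
\end{definition}

The numbers $M_F$ decrease as $F$ grows. Indeed, for $F\subseteq F'$, the elements $z\bc+\eta\in i\g_{F'}\cap\ker\la$ with $\eta_F=0$ form a $G_F$-invariant subspace, which contains $X_{F'}-X_F$.

Let $\g_F^{\pol}$ be the subalgebra of $(\g_F)_\CC$ in which the loops are trigonometric polynomials. For integral $\la$ it has a unitary module $(\rho_\la,L_F(\la))$, generated by a unit vector $v_\la$ of weight $\la$ that is killed by the root spaces with $\la_c\gamma(a)\leq0$. This is an integrable highest weight module of an affine Kac--Moody algebra \cite[Theorem~11.7]{Kac90}, tensored with a Fock module for the scalar loops in the types $A_J^{(1)}$, $C_J^{(2)}$ and $BC_J^{(2)}$.

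\begin{convention}
We have $M(-\la,-h)=M(\la,h)$, the module for $-\la$ is the complex conjugate of the one for $\la$, and $M$ is positively homogeneous in $h$. We therefore assume from now on that $\la_c>0$. The letter $b$ always denotes a generator with $b_d=1$.
\end{convention}

\subsection{The counting functions}
Put $P_s=\one(a<s)$ and
$$\Phi(a,b)=\int_0^p\!\!\int_\RR\min(N^+,N^-)\,dt\,ds .$$
The function $N^+$ is non-decreasing in $s$ and non-increasing in $t$, and the reverse holds for $N^-$. Both are invariant under translation by $(p,p)$. For a diagonal projection $P$ and $h=b-\mu$ with $\mu\in\RR$, put
$$\phi(P,h)=\tr(Ph_+P)+\tr(P^\perp h_-P^\perp)\in[0,\infty],$$
where the traces are computed in the basis $(e_\omega)$. All definitions and results in the rest of this section apply equally to the compressions to $\KK_F$.

Let $q$ run through the finite rank diagonal projections, or through the projections onto the $\KK_F$. Then $qhq\to h$ on the core $\KK_0$, hence in the strong resolvent sense. So $f(qhq)\to f(h)$ strongly for bounded continuous $f$, and
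\begin{equation}\label{eqn:lsc}
\liminf_q\langle e_\omega,f(qhq)e_\omega\rangle\geq\langle e_\omega,f(h)e_\omega\rangle\quad\text{for lower semicontinuous $f\geq0$.}
\end{equation}
A \emph{test matrix} for $P$ is a self-adjoint matrix $T$ with finitely many nonzero entries and $-P^\perp\leq T\leq P$.

\begin{lemma}\label{lem:var}
We have $\phi(P,h)=\sup_T\tr(hT)$, where $T$ runs through the test matrices for $P$. In particular, $\phi(P_F,h_F)\leq\phi(P,h)$.
\end{lemma}
\begin{proof}
A test matrix satisfies $\tr(h_+T)\leq\tr(Ph_+P)$ and $-\tr(h_-T)\leq\tr(P^\perp h_-P^\perp)$. Conversely, let $q$ be a diagonal projection of finite rank. Then $T=qP-\one(qhq<0)$ is a test matrix, and
$$\tr(hT)=\tr\big(P(qhq)_+\big)+\tr\big(P^\perp(qhq)_-\big).$$
Now let $q\to1$ and use \eqref{eqn:lsc}.
\end{proof}

\begin{lemma}\label{lem:mu}
For every $s\in\RR$,
$$\int_\RR\min(N^+,N^-)(s,t)\,dt=\inf_{\mu\in\RR}\phi(P_s,b-\mu).$$
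If $\Phi(a,b)<\infty$, the infimum is attained at $\mu(s)$, for a non-decreasing function $\mu$ that is constant on the gaps of $\Spec a$ and satisfies $\mu(s+p)=\mu(s)+p$. Outside type $A_J^{(1)}$, it also satisfies $\mu(-s)=-\mu(s)$ for $s\notin\Spec a$. In particular, $\mu(c)=c$ for $c\in\CCC\setminus\Spec a$.
\end{lemma}
\begin{proof}
By the spectral theorem,
\begin{equation}\label{eqn:layer}
\phi(P_s,b-\mu)=\int_\mu^\infty N^+(s,t)\,dt+\int_{-\infty}^\mu N^-(s,t)\,dt .
\end{equation}
This gives the inequality $\leq$. Put $\mu^-(s)=\inf\{t\mid N^+\leq N^-\}$ and $\mu^+(s)=\sup\{t\mid N^+\geq N^-\}$, so that $\mu^-\leq\mu^+$. Since $N^\pm(s,t)\to\infty$ as $t\to\mp\infty$, both numbers are finite whenever the integral of the minimum is finite. At $\mu(s)=\frac12(\mu^-(s)+\mu^+(s))$, the right side of \eqref{eqn:layer} is the integral of the minimum.

The functions $\mu^\pm$ are non-decreasing, so they are finite everywhere if $\Phi(a,b)<\infty$. They depend only on $P_s$. The remaining properties follow from \eqref{eqn:symm}, which gives $N^+(-s,-t)=N^-(s,t)$ for $s\notin\Spec a$.
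\end{proof}

\subsection{The parity term}

\begin{lemma}[cf.\ \cite{ASS94,AE83}]\label{lem:index}
Let $P,Q$ be projections whose difference is Hilbert--Schmidt.
\begin{enumerate}
\item $\|Q^\perp P\|_2^2-\|QP^\perp\|_2^2$ is an integer.
\item Among such pairs with $\Theta_cP\Theta_c=P^\perp$ and $\Theta_cQ\Theta_c=Q^\perp$, the parity of $\dim(\ran P\cap\ker Q)$ is a locally constant function of $PQ^\perp P$ for the operator norm.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $T=PQ^\perp P$, $T'=P^\perp QP^\perp$ and $A=P^\perp QP$. Then $AT=T'A$, $A^*A=T-T^2$ and $AA^*=T'-T'^2$. So $A$ maps each eigenspace $E$ of $T$ with eigenvalue in $(0,1)$ bijectively onto the corresponding eigenspace $E'$ of $T'$. Hence $\tr T-\tr T'=\dim\ker(T-1)-\dim\ker(T'-1)$, proving (1).

In (2) we have $E'=\Theta_cE$, so the bilinear form $\langle\Theta_cv,Qw\rangle$ is nondegenerate on $E$. It is alternating, because $\langle\Theta_cv,Qw\rangle=\langle Q^\perp\Theta_cw,v\rangle=-\langle\Theta_cw,Qv\rangle$. Thus $\dim E$ is even. For $t\in(0,1)\setminus\Spec T$, the dimension of $\ker(T-1)=\ran P\cap\ker Q$ therefore has the parity of the rank of $\one(T>t)$. This rank is locally constant in $T$.
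\end{proof}

For $c\in\CCC$, put $\alpha_c=\dist(c,\Spec a)$ and $\beta_c=\dist(c,\Spec b)$. Call $c$ \emph{odd} if $\alpha_c\beta_c>0$ and $\ran\one(a<c)\cap\ran\one(b>c)$ has finite odd dimension. Define
\begin{equation}\label{eqn:Pi}
\Pi(a,b)=\sum_{c\in\CCC\cap[0,1),\ c\text{ odd}}4\alpha_c\beta_c .
\end{equation}
If $\CCC\neq\varnothing$, then by \eqref{eqn:symm} both spectra meet every interval $[c,c+\frac12]$ with $c\in\frac12\ZZ$. So $\alpha_c,\beta_c\leq\frac12$, the intervals $(c-\alpha_c,c+\alpha_c)$ are pairwise disjoint, and so are the intervals $(c-\beta_c,c+\beta_c)$. On the rectangle $R_c=(c-\alpha_c,c+\alpha_c)\times(c-\beta_c,c+\beta_c)$, the functions $N^+$ and $N^-$ are constant and equal. They are at least $1$ there if $c$ is odd. Therefore
\begin{equation}\label{eqn:PiPhi}
0\leq\Pi(a,b)\leq\min(1,\Phi(a,b)).
\end{equation}

\section{The minimal energy in finite rank}\label{sec:finite}
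In this section we fix $F$, and write $a,b,h$ for $a_F,b_F,h_F$. Labels and roots are those of $\KK_F$ and $\g_F$, and $\WW_F$ is the Weyl group of $\g_F$.

\begin{definition}
A diagonal $b$ is \emph{aligned} if $\gamma(a)\gamma(b)\geq0$ for all roots $\gamma$. The \emph{point} of a label $\omega$ is $(\omega(a),\omega(b))$. Two points $(x,y)$ and $(x',y')$ are \emph{concordant} if $(x-x')(y-y')\geq0$.
\end{definition}

We use the classical conjugacy theorem for loop groups: every operator $\partial+\eta$ with $\eta\in i\LLL_F$ is $G_F$-conjugate to a diagonal one. See \cite[\S4.3]{PS86} for the untwisted case and \cite[\S3]{We01} for the twisted case. (The nonconstant scalar part of $\eta$, if there is one, is removed by a scalar loop.) The elements of $\WW_F$ are realised in $G_F$, and they act transitively on the alcoves. Moving $b$ into a closed alcove that contains $a$, we see that every orbit contains an aligned operator.

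\begin{lemma}\label{lem:gauge}
The numbers $\frac1{2\kappa}\|b-a\|^2-\Phi(a,b)$ and $\Pi(a,b)$ depend only on the $G_F$-orbit of $b$.
\end{lemma}
\begin{proof}
By the conjugacy theorem, $b$ has compact resolvent and an orthonormal basis of eigenvectors $u$, with eigenvalues $y_u$, which is permuted by $Z$. Since $\|x\|^2=\kappa\sum_{\omega\in\BB_0}\|xe_\omega\|^2$ for a loop $x$,
$$\frac1{2\kappa}\|b-a\|^2=\sum_{\omega\in\BB_0}\sum_u\tfrac12\big(y_u-\omega(a)\big)^2|\langle u,e_\omega\rangle|^2 .$$
Now $\frac12(y-x)^2$ is the area of the set of $(s,t)$ with $x<s<t<y$ or $y<t<s<x$. By periodicity, we may sum over all labels and restrict $s$ to $[0,p)$. This gives
$$\frac1{2\kappa}\|b-a\|^2=\int_0^p\Big(\int_s^\infty N^+\,dt+\int_{-\infty}^sN^-\,dt\Big)ds .$$
In particular each of $N^\pm$ is finite somewhere. It is then finite everywhere, since changing $s$ or $t$ changes the projections by operators of finite rank. With $\iota=N^+-N^-$, we obtain
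$$\frac1{2\kappa}\|b-a\|^2-\Phi(a,b)=\int_0^p\Big(\int_s^\infty\iota_+\,dt+\int_{-\infty}^s\iota_-\,dt\Big)ds .$$

Let $t\notin\Spec b$ and $Q=\one(b<t)$, so that $P_s-Q$ is Hilbert--Schmidt. For $x\in\LLL_F$, the commutator $[x,P_s]$ is Hilbert--Schmidt because $x$ is smooth. Hence so is $[x,Q]$, and the path $r\mapsto e^{rx}Qe^{-rx}$ is continuous for $\|\cdot\|_2$. By Lemma~\ref{lem:index}, neither $\iota(s,t)$ nor the set of odd centres changes along the path $e^{rx}be^{-rx}$. The spectrum does not change either.
\end{proof}

\begin{lemma}\label{lem:aligned}
If $b$ is aligned, then $\Phi(a,b)=\Pi(a,b)$.
\end{lemma}
\begin{proof}
Suppose that $\min(N^+,N^-)(s,t)>0$. Then there are labels $\omega,\omega'$ with $\omega(a)<s\leq\omega'(a)$ and $\omega'(b)<t<\omega(b)$. By (R) they form a mirror pair, say for the index $j$ and the centre $c$. Their points are $(c-x,c+y)$ and $(c+x,c-y)$, with $x,y>0$.

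By (R), the point of a label that does not involve $j$ is concordant with both of these. It therefore lies in
$$S=\big([c+x,\infty)\times[c+y,\infty)\big)\cup\big((-\infty,c-x]\times(-\infty,c-y]\big).$$
Applying this to the labels of one other index gives $x,y\leq\frac12$. Hence the points of the remaining labels of index $j$, which are integer translates of the two points above along the diagonal, also lie in $S$. So $\alpha_c=x$, $\beta_c=y$, and $N^+=N^-=1$ on $R_c$. Thus $c$ is odd and $(s,t)\in\overline{R_c}$. This proves $\Phi\leq\Pi$, and \eqref{eqn:PiPhi} gives equality.
\end{proof}

For integral $\la$ and $X\in i\g_F$, put
$$m(X)=\inf\{\langle v,\rho_\la(X)v\rangle\mid v\in L_F(\la),\ \|v\|=1\}.$$
This makes sense because each $\langle v,\rho_\la(X)v\rangle$ involves only finitely many Fourier coefficients of $X$. Parts (2) and (3) below are forms of the convexity theorems of \cite{AP83,KP84}.

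\begin{prop}\label{prop:finite}
The following assertions hold.
\begin{enumerate}
\item $M_F(\la,b)=-\kappa\la_c\big(\Phi(a,b)-\Pi(a,b)\big)$.
\item If $b$ is diagonal, then $M_F(\la,b)=\min\la(\WW_F.X_F)$.
\item If $\la$ is integral, then $m(X_F)\leq M_F(\la,h)$ for every generator $h$, with equality if $h_d>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $X^0\in G_F.X_F$ with $\op(X^0)$ aligned. If $b$ is diagonal, choose it in $\WW_F.X_F$. For $X\in G_F.X_F$ and $b'=\op(X)$, formula \eqref{eqn:square} and Lemmas~\ref{lem:gauge} and \ref{lem:aligned} give
$$\la(X)-\la(X^0)=\kappa\la_c\big(\Phi(a,b')-\Pi(a,b')\big)\geq0 .$$
So $M_F(\la,b)=\la(X^0)$. This proves (2), and taking $X=X_F$ proves (1).

For (3), we first show that $m$ is $G_F$-invariant. The function $m$ is defined and upper semicontinuous on the space of all $X$ with continuous loop part. The Banach--Lie group of $C^1$-loops acts continuously on this space. The elements preserving $m$ form a closed subgroup $\Sigma$: a limit $g$ of such elements satisfies $m(g.X)\geq m(X)$ by semicontinuity, and so does $g\inv$. By the Trotter and commutator formulas, $\{x\mid\exp(\RR x)\subseteq\Sigma\}$ is a closed Lie subalgebra.

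This subalgebra contains the skew-adjoint elements of $\g_\gamma+\g_{-\gamma}$ for real roots $\gamma$, since they act locally finitely on $L_F(\la)$. It also contains the scalar trigonometric polynomials in $\LLL_F$. Indeed, they exponentiate to Weyl operators in finitely many modes of the Fock factor. These map polynomial vectors to limits of polynomial vectors in the graph norm of the number operator. The two families generate a dense subalgebra, so $G_F\subseteq\Sigma$.

Testing on $v_\la$ gives $m\leq\la$, and hence $m(X_F)\leq M_F(\la,h)$. Now let $h=b$. Each weight of $L_F(\la)$ is $\la$ plus a sum of roots $\gamma$ with $\gamma(a)>0$, and such roots are nonnegative on $X^0$. So $m(X_F)=m(X^0)=\la(X^0)$.
\end{proof}

We can now dispose of the degenerate case.

\begin{lemma}\label{lem:degenerate}
If $h_d\leq0$ and $M_F(\la,h)>-\infty$, then $h$ is a constant multiple of the identity of $\KK_F$.
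\end{lemma}
\begin{proof}
The function $M_F(\la,\cdot)$ is superadditive and positively homogeneous, and it vanishes at $a$. So the loop $\eta=h-h_da$ satisfies $M_F(\la,a+r\eta)\geq rM_F(\la,h)$ for all $r>0$. In type $A_J^{(1)}$ the constants are central in $\g_F$, and we subtract one from $h$ to get $\langle1,\eta\rangle=0$.

Let $b_r$ be a conjugate of $a+r\eta$ in a fixed closed alcove containing $a$. Then $b_r-a$ stays bounded. In type $A_J^{(1)}$ this uses that $\langle1,b_r-a\rangle=0$, since $\langle1,b-a\rangle$ is constant on $G_F$-orbits. By \eqref{eqn:square},
$$rM_F(\la,h)\leq\tfrac12\la_c\big(\|b_r-a\|^2-r^2\|\eta\|^2\big),$$
so $\eta=0$. If $h_d<0$, then $\la(g.X_F)=\frac12\la_ch_d\|gag\inv-a\|^2$ is unbounded from below on the translations in $\WW_F$. Hence $h_d=0$.
\end{proof}

\section{The minimal energy for arbitrary weights}\label{sec:limit}
We return to $\KK$. Limits are taken along the directed set of all $F$.

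\begin{lemma}\label{lem:limPhi}
We have $\Phi(a_F,b_F)\to\Phi(a,b)$.
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:var} and \ref{lem:mu} give $\Phi(a_F,b_F)\leq\Phi(a,b)$. By \eqref{eqn:lsc}, the counting functions $N_F^\pm$ of $(a_F,b_F)$ satisfy $\liminf N_F^\pm\geq N^\pm$ at every point. On a box $[s_0,s_1]\times[t_0,t_1]$,
$$\min(N_F^+,N_F^-)\geq\min\big(N_F^+(s_0,t_1),N_F^-(s_1,t_0)\big).$$
So $\liminf\Phi(a_F,b_F)$ is at least the integral of the corresponding step function of $N^\pm$, for each dyadic partition of $[0,p]\times\RR$. A function that is monotone in each variable is continuous almost everywhere. Hence these step functions increase to $\min(N^+,N^-)$ almost everywhere, and monotone convergence applies.
\end{proof}

The parity term needs more care, because compressions could a priori create eigenvalues inside a spectral gap.

\begin{lemma}\label{lem:limPi}
If $\Phi(a,b)<\infty$, then $\Pi(a_F,b_F)\to\Pi(a,b)$.
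\end{lemma}
\begin{proof}
Fix $c\in\CCC$, and let $\alpha_F$ and $\beta_F$ be the distances from $c$ to the spectra of $a_F$ and $b_F$. Clearly $\alpha_F\to\alpha_c$, and \eqref{eqn:lsc} gives $\limsup\beta_F\leq\beta_c$. If $\alpha_c\beta_c=0$, the contribution of $c$ therefore tends to $0$.

Assume that $\alpha_c\beta_c>0$, and put $h=b-c$, $P=P_c$ and $Q=\one(h<0)$. Since $P_s=P$ for $s$ near $c$ and $\mu(c)=c$, Lemma~\ref{lem:mu} gives $\phi(P,h)<\infty$. Thus $h_+^{1/2}P$ and $h_-^{1/2}P^\perp$ are Hilbert--Schmidt.

We claim that $\beta_F\to\beta_c$. Otherwise there are, along a subnet, unit vectors $v_F\in\KK_F$ with $h_Fv_F=t_Fv_F$ and $t_F\to t$, where $|t|<\beta_c$. For $w\in\KK_0$ we get $\langle(h-t)w,v_F\rangle\to0$. As $(h-t)\KK_0$ is dense, $v_F\to0$ weakly. From $|h|\geq\beta_c$ we get $\pm h\geq\beta_c-2h_\mp$, and so
\begin{align*}
|t_F|\geq\re\langle(P^\perp-P)v_F,hv_F\rangle&=\langle P^\perp v_F,hP^\perp v_F\rangle-\langle Pv_F,hPv_F\rangle\\
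&\geq\beta_c-2\|h_-^{1/2}P^\perp v_F\|^2-2\|h_+^{1/2}Pv_F\|^2 .
\end{align*}
The right side tends to $\beta_c$ by compactness, a contradiction.

It remains to compare the parities. Fix $0<\delta<\beta_c$, and take $F$ so large that $\beta_F>\delta$. Put $Y=Q^\perp P$ and $Y^F=\one(h_F>0)P_F$, extended by zero to $\KK$. Then $Y^F\to Y$ strongly. By the symmetry $\Theta_c$,
$$\tfrac12\phi(P,h)=\tr(Ph_+P)=\delta\|Y\|_2^2+\tr\big(P(h-\delta)_+P\big),$$
and the same identity holds for $P_F$, $h_F$ and $Y^F$. By \eqref{eqn:lsc}, each of the two terms on the right is at most the lower limit of its finite rank version. By Lemma~\ref{lem:var}, $\phi(P_F,h_F)\leq\phi(P,h)$. Hence both terms converge. Thus $\|Y^F\|_2\to\|Y\|_2$, and so $\|Y^F-Y\|_2\to0$. Therefore $(Y^F)^*Y^F\to PQ^\perp P$ in norm. By the proof of Lemma~\ref{lem:index}(2), for large $F$ the centre $c$ is odd for $(a_F,b_F)$ if and only if it is odd for $(a,b)$.
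\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:B}.}
Since $M_F$ decreases with $F$, we have $M=\lim M_F$. Apply Proposition~\ref{prop:finite}(1) and Lemmas~\ref{lem:limPhi} and \ref{lem:limPi}. If $\Phi(a,b)=\infty$, use the bound $\Pi\leq1$ in place of Lemma~\ref{lem:limPi}.\hfill\qedsymbol

\section{Characterisation of the PEC for diagonal derivations}\label{sec:diagonal}
In this section $\nu=0$, and $b=\partial+\chi^0$ is the generator of a character with $\chi_d=1$. Proposition~\ref{prop:finite}(2) gives $M(\la,b)=\inf\la(\WW.\chi-\chi)$. Moreover, $b$ has minimal energy if and only if it is aligned, as is known from \cite[Theorem~3.5]{HN14}. Here one direction is Lemma~\ref{lem:aligned}, and the other follows from \eqref{eqn:coroot} by applying single reflections.

For a non-decreasing function $\mu$, put
$$A_\mu(x,y)=\int_x^\infty(y-\mu(s))_+\,ds+\int_{-\infty}^x(\mu(s)-y)_+\,ds .$$
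This is the area enclosed by the graph of $\mu$ and the horizontal and vertical lines through $(x,y)$.

\begin{prop}\label{prop:area}
For every weight $\la$,
$$\Phi(a,b)=\min_\mu\sum_{\omega\in\BB_0}A_\mu\big(\omega(a),\omega(b)\big),$$
where $\mu$ runs through the non-decreasing functions with $\mu(s+p)=\mu(s)+p$. In particular, the PEC holds if and only if one of these sums is finite.
\end{prop}
\begin{proof}
By periodicity, the part of the sum that comes from $\KK_F$ equals $\int_0^p\phi((P_s)_F,b_F-\mu(s))\,ds$. This is at least $\Phi(a_F,b_F)$. If $\Phi(a,b)<\infty$ and $\mu$ is the function of Lemma~\ref{lem:mu}, it is at most $\Phi(a,b)$. Now use Lemma~\ref{lem:limPhi}.
\end{proof}

\begin{prop}\label{prop:failure}
Assume that $\la$ is not $\ZZ$-discrete. Then there is a diagonal $b$ that satisfies the PEC, and such that $b-b'\notin c_0(J)$ for every aligned $b'$.
\end{prop}
\begin{proof}
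Choose labels $\omega_n=(\epsilon_{j_n},m_n)$, with distinct indices $j_n$, such that $\omega_n(a)$ is strictly monotone and $\sum_n|\omega_n(a)-x|<\infty$ for some $x\in\RR$. The function
$$\mu(s)=\tfrac p2\big(\lfloor(s-x)/p\rfloor+\lceil(s+x)/p\rceil\big)$$
is non-decreasing and odd, satisfies $\mu(s+p)=\mu(s)+p$, and jumps at $x$. So $\mu(a)$ is a diagonal generator, all of whose points lie on the graph of $\mu$. Obtain $b$ from $\mu(a)$ by changing the coordinates $j_n$, in such a way that $\omega_n(b)$ alternates between the one-sided limits $\mu(x-)$ and $\mu(x+)$.

The areas attached to the index $j_n$ are $O(|\omega_n(a)-x|)$, and all other areas vanish. So the PEC holds by Proposition~\ref{prop:area}. If $b'$ is aligned, then $\omega_n(b')$ is monotone, because $\omega_{n+1}-\omega_n$ is a root. Hence $\omega_n(b)-\omega_n(b')$ does not tend to $0$.
\end{proof}

We fix some notation for $\ZZ$-discrete $\la$, to be used in Section~\ref{sec:discrete} as well. Write $\Spec a=\{s_r\mid r\in\ZZ\}$ in increasing order, with $s_{r+k}=s_r+p$. We call $(s_r,s_{r+1})$ the \emph{gap} $r$, and put $P^r=\one(a\leq s_r)$. Then
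\begin{equation}\label{eqn:gaps}
\Phi(a,b)=\sum_{r=1}^k(s_{r+1}-s_r)\phi_r,\qquad\text{where }\phi_r=\inf_\mu\phi(P^r,b-\mu).
\end{equation}
If this is finite, $\mu_r$ denotes the value on the gap $r$ of the function of Lemma~\ref{lem:mu}.

\begin{prop}\label{prop:constant}
Assume that $\la$ is integral and that the PEC holds. Then there is an aligned $b'$ with $\|b-b'\|_{\ell^1(J)}\leq C|M(\la,b)|$, where $C$ is as in Theorem~\ref{thm:C}.
\end{prop}
\begin{proof}
We only use integrality through the fact that the numbers $\la_c\omega(a)$, for $\omega=(\pm\epsilon_j,n)$, have integral differences. For distinct indices this is \eqref{eqn:coroot}, and for equal indices one passes through a third label.

By \cite[\S2.2]{MN17b}, the types $B_J^{(1)}$ and $C_J^{(2)}$ have the same Weyl group, and so do $BC_J^{(2)}$ and $C_J^{(1)}$. The Weyl group of $B_J^{(2)}$ arises from that of $C_J^{(1)}$ by doubling the translations. Its effect on $\la(\WW.\chi-\chi)$ is the same as that of doubling $\la_c$ and $\chi_d$. These changes of type preserve the fact above. So we may assume that $p=1$, that there are no labels $(0,n)$, and hence that $s_{r+1}-s_r\geq1/\la_c$.

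Put $\psi_r=\phi_r-2\beta_c$ if the gap $r$ contains an odd centre $c$, and $\psi_r=\phi_r$ otherwise. In the first case, let $n_c$ be the number of labels with $\omega(a)<c<\omega(b)$. Then
\begin{equation}\label{eqn:oddgap}
\phi_r=2\sum_{\omega(a)<c<\omega(b)}(\omega(b)-c)\geq2n_c\beta_c .
\end{equation}
So $\psi_r\geq0$, and Theorem~\ref{thm:B} gives $|M|\geq\kappa\sum_{r=1}^k\psi_r$. It thus suffices to find an aligned $b'$ with
\begin{equation}\label{eqn:goal}
\sum_{\omega\in\BB_0}|\omega(b)-\omega(b')|\leq C\sum_{r=1}^k\psi_r .
\end{equation}
Call an odd centre $c$, and its gap, \emph{simple} if $n_c=1$. We then write $\omega_c$ for the label in \eqref{eqn:oddgap}, and $\bar\omega_c$ for its mirror label with centre $c$. If $c$ is odd and not simple, then $n_c\geq3$. By \eqref{eqn:oddgap}, $\phi_r\leq C\psi_r$ therefore holds for every gap that is not simple.

Let $c$ be simple, and let the gap $r$ lie to the left of the gap of $c$. For $s$ in the gap $r$ and $t>c-\beta_c$, we have $N^+\leq1\leq N^-$, since only $\omega_c$ can contribute to $N^+$, while $\bar\omega_c$ contributes to $N^-$. By \eqref{eqn:layer}, $\min(\mu_r,c-\beta_c)$ is again a minimiser. Likewise, $\max(\mu_r,c+\beta_c)$ is a minimiser for gaps to the right. Make these replacements for all simple centres. Then put $\mu_r'=\mu_r''=\mu_r$ for the gaps that are not simple, and $\mu_r'=c-\beta_c$, $\mu_r''=c+\beta_c$ for the simple ones. We have $\mu'_r\leq\mu''_r\leq\mu'_{r+1}$ for all $r$.

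If $\omega(a)=s_r$, let $\omega(b')$ be the point of $[\mu''_{r-1},\mu'_r]$ nearest to $\omega(b)$. We make one exception: if $c$ is simple and $\omega_c(a)=c-\alpha_c$, we put $\omega_c(b')=c+\beta_c$ and $\bar\omega_c(b')=c-\beta_c$. No label is exceptional twice, since $\omega_c=\bar\omega_{c'}$ with $c'<c$ would give $c<\omega_c(b)<c'$. The construction respects the symmetries \eqref{eqn:symm}, so it defines a diagonal generator $b'$.

The non-exceptional points of $(a,b')$ are pairwise concordant. Suppose that $\omega_c$ and $\bar\omega_c$ are exceptional. Every other point $(x,y)$ satisfies either $x\leq c-\alpha_c$ and $y\leq c-\beta_c$, or $x\geq c+\alpha_c$ and $y\geq c+\beta_c$. So it is concordant with the points of both. Thus only mirror pairs can fail to be concordant, and $b'$ is aligned by (R).

Charge to the gap $r$ the downward moves of the labels with $\omega(a)=s_r$, and the upward moves of those with $\omega(a)=s_{r+1}$. If the gap is not simple, their total length is at most $\phi(P^r,b-\mu_r)=\phi_r\leq C\psi_r$. If it is simple, only $\omega_c$ and $\bar\omega_c$ can contribute, and the total is at most $2(\omega_c(b)-c-\beta_c)=\psi_r$. This proves \eqref{eqn:goal}.
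\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:C}.}
The ``if'' part of (1) is \cite[Theorem~6.6]{MN17b}, and the ``only if'' part is Proposition~\ref{prop:failure}. The bound in (2) is Proposition~\ref{prop:constant}. For optimality we take $\chi_d=1$, and write $\chi^0=(d_j)$ and $\chi^0_{\min}=(d'_j)$.

In the four types with $C=1$, let $\la_c=4$, and let $\la^0\in\{0,1\}^J$ take both values infinitely often. Pick $j_0$ with $\la_{j_0}=0$. Let $d_{j_0}=-\frac14$, and $d_j=0$ otherwise. Then $\kappa\Phi=\frac1{16}$, so $M=-\frac14$. Alignment forces $d'_{j_0}\geq d'_j$ whenever $\la_j=1$. Summability then gives $d'_{j_0}\geq0$, so $\|\chi_{\su}\|_{\ell^1}\geq\frac14$.

In the other three types, let $\la=(1,0,0)$. Let $d_j=\frac34$ for three indices, and $d_j=0$ otherwise. Then $\Phi=\frac32$ and $\Pi=\frac12$, so $M=-\frac12$. Alignment forces $d'_j+d'_{j'}\leq1$ for $j\neq j'$. So the three numbers $d'_j$ have sum at most $\frac32$, and $\|\chi_{\su}\|_{\ell^1}\geq\frac34$.\hfill\qedsymbol

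\section{Characterisation of the PEC for non-diagonal derivations}\label{sec:discrete}
In this section $\la$ is continuous and $\ZZ$-discrete. In particular, $a-\partial$ is bounded.

\begin{definition}
A generator is \emph{regular} if it has the form $h=h_da+\xi$, where $\xi$ is an admissible loop with $[a,\xi]\in\LLL$. As $\la^0\in i\LLL$, one may replace $a$ by $\partial+\nu$ in this definition.
\end{definition}

Let $E_r=\one(a=s_r)$, and write $x_{r'r}=E_{r'}xE_r$ for the \emph{blocks} of an operator $x$. The blocks of a loop are periodic under $(r',r)\mapsto(r'+k,r+k)$, by means of $Z$. The operator $a-\partial$ is bounded and commutes with $\partial$. So the smooth Hilbert--Schmidt loops are exactly the periodic block matrices for which $\|x_{r'r}\|_2$ is finite and decays rapidly in $|r'-r|$. Trigonometric polynomials correspond to band matrices, and their coefficients are of trace class if and only if the blocks are.

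For a regular generator, $[a,\xi]_{r'r}=(s_{r'}-s_r)\xi_{r'r}$. Hence
\begin{equation}\label{eqn:split}
h=h_da+\xi^0+\eta,\quad\text{with $\xi^0$ a block diagonal admissible loop and $\eta\in i\LLL$.}
\end{equation}

\begin{lemma}\label{lem:commute}
A regular generator $b^0$ with $b^0_d=1$ that has minimal energy commutes with $a$.
\end{lemma}
\begin{proof}
By \eqref{eqn:square}, $g=1$ minimises $\|gb^0_Fg\inv-a_F\|^2$. Differentiating gives $\langle x,[a_F,b^0_F]\rangle=0$ for all $x\in\LLL_F$. So $[a,b^0]_F=0$ for all $F$.
\end{proof}

For such a $b^0$, the operator $\ad b^0$ acts on each block by the bounded self-adjoint map $Y\mapsto b^0_{r'r'}Y-Yb^0_{rr}$, whose norm is $O(1+|r'-r|)$. So
$$\Lambda=|\ad b^0|^{1/2}$$
acts blockwise and preserves the smooth Hilbert--Schmidt loops. It commutes with taking adjoints and with conjugation by $\Theta$, so it preserves $\LLL$. We also apply $\Lambda$ blockwise to matrices that are not periodic.

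\begin{theorem}\label{thm:three}
For a regular generator $b$, the following are equivalent:
\begin{enumerate}
\item $(\la,b)$ satisfies the PEC.
\item $b=b^0+x+|\ad b^0|^{1/2}y$ for some regular generator $b^0$ of minimal energy and some $x,y\in i\LLL$ with $ix$ summable.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:B} and \eqref{eqn:gaps}, the PEC holds if and only if all $\phi_r$ are finite.

(1)$\Rightarrow$(2): Define
$$x_{rr}=(b_{rr}-\mu_r)_+-(b_{rr}-\mu_{r-1})_-,\qquad b^0=\bigoplus_r(b_{rr}-x_{rr}).$$
Since $b_{rr}-\mu_r\leq E_r(b-\mu_r)_+E_r$ on $\ran E_r$, we have $\tr(b_{rr}-\mu_r)_+\leq\phi_r$. Similarly, $\tr(b_{rr}-\mu_{r-1})_-\leq\phi_{r-1}$. So $x_{rr}$ is of trace class. By the symmetries of $\mu$, the bounded block diagonal operator $b^0-a$ is an admissible loop. Thus $b^0$ is regular. As $\mu_{r-1}\leq b^0_{rr}\leq\mu_r$, we get $\Phi(a,b^0)=0$, so $b^0$ has minimal energy.

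Fix $r<r'$. On the block $(r',r)$ we have $\ad b^0\geq\mu_{r'-1}-\mu_r\geq0$. If $r'-r>k$, this lower bound is at least $p$, and we put $x_{r'r}=0$ and $y_{r'r}=\Lambda\inv b_{r'r}$. By \eqref{eqn:split}, these blocks decay rapidly.

Now let $r'-r\leq k$. Let $Y=E_{r'}YE_r$ have finitely many nonzero entries and satisfy $\|Y\|_\infty\leq\frac12$. Then
$$T=Y+Y^*+2Y^*Y-2YY^*$$
is a test matrix for $P^r$. Indeed, on the plane spanned by a pair of singular vectors of $Y$ with singular value $\sigma$, the operator $P^r-T$ has trace $1$ and determinant $\sigma^2(1-4\sigma^2)\geq0$. Since $\tr T=0$, Lemma~\ref{lem:var} gives
$$\phi_r\geq\tr(bT)=2\re\tr(b_{r'r}^*Y)-2\|\Lambda Y\|_2^2+2\tr(x_{rr}Y^*Y)-2\tr(x_{r'r'}YY^*).$$
The last two terms are bounded independently of $Y$. By homogeneity there is a constant $K$ such that
$$|\tr(b_{r'r}^*Y)|\leq K\max\big(\|Y\|_\infty,\|\Lambda Y\|_2\big)$$
for all $Y$ in this block with finitely many nonzero entries.

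The left side thus defines a bounded functional of the pair $(Y,\Lambda Y)$. By the Hahn--Banach theorem, it extends to the direct sum of the compact and the Hilbert--Schmidt operators. Hence $b_{r'r}=x_{r'r}+\Lambda y_{r'r}$, with $x_{r'r}$ of trace class and $y_{r'r}$ Hilbert--Schmidt.

Make these choices for $1\leq r\leq k$, extend them by periodicity and self-adjointness, and put $y_{rr}=0$. This gives smooth Hilbert--Schmidt loops with $b-b^0=x+\Lambda y$, where $x$ is a band matrix with trace class blocks. Outside type $A_J^{(1)}$, replace $x$ by $\frac12(x-\Theta x\Theta\inv)$, and likewise $y$. This makes both admissible and preserves the identity.

(2)$\Rightarrow$(1): Fix $r$ and put $P=P^r$. As $b^0$ satisfies the PEC, there is some $\mu$ such that $h^0=b^0-\mu$ has $\phi(P,h^0)<\infty$. Put $\eta=x+\Lambda y$. By Lemma~\ref{lem:var}, it suffices to bound $\tr((h^0+\eta)T)$ from above on the test matrices $T$ for $P$.

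We have $\|T\|_\infty\leq1$, and the inequality $(P-T)^2\leq P-T$ reads
\begin{equation}\label{eqn:Bach}
T^2\leq\Delta:=PTP-P^\perp TP^\perp .
\end{equation}
Put $\EE=\tr(|h^0|\Delta)\geq0$. By Lemma~\ref{lem:commute}, $h^0$ commutes with $P$. Hence
$$\tr(h^0T)=-\EE+2\tr(h^0_+PTP)-2\tr(h^0_-P^\perp TP^\perp)\leq-\EE+2\phi(P,h^0).$$
Let $E^-=\sum_{r'<r-n}E_{r'}$ and $E^+=\sum_{r'>r+n}E_{r'}$. Choose $n$ so large that $|h^0|\geq2\|\eta\|_\infty$ on the ranges of $E^\pm$. Since $E^\pm TE^\pm=\mp E^\pm\Delta E^\pm$,
$$\tr\big((E^-\eta E^-+E^+\eta E^+)T\big)\leq\|\eta\|_\infty\tr\big((E^-+E^+)\Delta\big)\leq\tfrac12\EE .$$

Let $x'$ and $y'$ be obtained from $x$ and $y$ by deleting these two corners. For each $d$, only $O(d+1)$ blocks at distance $d$ from the diagonal remain. So $x'$ is of trace class and $y'$ is Hilbert--Schmidt as operators on $\KK$. Left and right multiplication by $h^0$ commute, so the inequality $|u-v|\leq|u|+|v|$ and \eqref{eqn:Bach} give
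$$\|\Lambda T\|_2^2\leq2\tr(|h^0|T^2)\leq2\EE .$$
Altogether,
\begin{align*}
\tr\big((h^0+\eta)T\big)&\leq2\phi(P,h^0)+\|x'\|_1+\|y'\|_2\sqrt{2\EE}-\tfrac12\EE\\
&\leq2\phi(P,h^0)+\|x'\|_1+\|y'\|_2^2 .\qedhere
\end{align*}
\end{proof}

\section{Positive energy representations for arbitrary derivations}\label{sec:reps}
It remains to translate Theorem~\ref{thm:three} into the language of derivations and Hamiltonians. In this section $\la$ is continuous and integral.

\begin{prop}\label{prop:der}
Every continuous derivation of $\g$ induces $i\ad h$ on $\LLL$ for some regular generator $h$, which is unique up to an additive constant. Every regular generator arises from exactly one normalised continuous derivation.
\end{prop}
\begin{proof}
A continuous derivation $D$ preserves the centre $\RR$ and the closed commutator algebra $\RR\oplus\LLL$. So it induces a derivation $\bar D$ of $\LLL$.

Let $\mathcal R$ be the algebra of smooth real functions of period $2\pi$ in the untwisted types, and of period $\pi$ in the twisted ones. Continuous $\mathcal R$-linear endomorphisms of $\LLL$ act pointwise. As $[\LLL,\LLL]$ is dense, the continuous centroid of $\LLL$ is commutative, hence $\mathcal R$-linear. As the continuous centroid of $\kk$ is $\RR$, that of $\LLL$ equals $\mathcal R$. The commutator with $\bar D$ preserves the centroid, so it acts on $\mathcal R$ as a vector field $f\,d/d\tau$.

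Thus $\bar D-fD_\nu$ acts pointwise, by a family of bounded derivations of $\kk$. This family is smooth in norm by the uniform boundedness principle. Recall that $\kk$ consists of the skew-adjoint Hilbert--Schmidt operators on a real, complex or quaternionic Hilbert space. Its bounded derivations are the commutators with bounded skew-adjoint operators \cite{dlH72}. The implementing operator is unique, except for a scalar in the complex case, which we fix by making one finite compression traceless. Hence $\bar D=fD_\nu+\ad(i\xi)$ for an admissible loop $\xi$.

Write $D(0,0,1)=(z,y,t)$. Then $[\bar D,D_\nu]=tD_\nu+\ad y$, while a direct computation gives $-f'D_\nu-\ad(iD_\nu\xi)$. So $f'=-t$, which forces $t=0$ and $f$ constant. Moreover, $iD_\nu\xi+y=iu1$ for a real function $u$. The diagonal entries of $D_\nu\xi$ have mean zero, and the means of those of $y$ are square summable. So $u$ has mean zero. After subtracting from $\xi$ the primitive of $u$ with mean zero, the generator $h=f(\partial+\nu)+\xi$ is regular. It is unique up to a constant, because a scalar loop with Hilbert--Schmidt derivative is constant.

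Conversely, let $h=h_d(\partial+\nu)+\xi$ be regular and put $B=i\xi$. Then
$$D(z,x,t)=\big(\langle D_\nu B,x\rangle,\ h_dD_\nu x+[B,x]-tD_\nu B,\ 0\big)$$
is a normalised continuous derivation inducing $i\ad h$. A continuous derivation with $\bar D=0$ maps $\g$ into its centre, so it vanishes on $\RR\oplus\LLL$. If it is normalised, it is zero.
\end{proof}

We next recall the construction of $\rho_\la$; compare \cite{Ne10,Ne14}. Replacing $\bd$ by $\bd-\la^0/\la_c$ and correcting by central terms changes $\nu$ into $\nu-\la^0/\la_c$, and $\la$ into $(\la_c,0,0)$. It changes neither $a$ nor the set of normalised derivations. So we may assume that $\la=(\la_c,0,0)$.

The block decomposition gives a topological direct sum $\g_\CC=\nn^-\oplus\g^0\oplus\nn^+$, according to the sign of $\ad\bd$. By the Poincar\'e--Birkhoff--Witt theorem, there is a unique functional $\varphi$ on $U=U(\g_\CC)$ with $\varphi(1)=1$ that vanishes on
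\begin{equation}\label{eqn:kernel}
\nn^+U+\sum_{x\in\g^0\oplus\nn^-}U(x-\la(x)).
\end{equation}
By induction on $n$, the value $\varphi(x_1\cdots x_n)$ is continuous in $(x_1,\dots,x_n)$. On $U(\g_F^{\pol})$, the functional $\varphi$ is the vector state of $v_\la\in L_F(\la)$. The union of the $\g_F^{\pol}$ is dense, so $\varphi$ is positive. We let $(\rho_\la,L(\la))$ be the unitary module that $\varphi$ defines by the GNS construction. It contains $\bigcup_FL_F(\la)$ as a dense subspace.

\begin{prop}\label{prop:ham}
Let $D$ be a normalised continuous derivation with generator $h$. There is a unique symmetric operator $H_D$ on $L(\la)$ with $[iH_D,\rho_\la(x)]=\rho_\la(Dx)$ for $x\in\g$ and $\langle v_\la,H_Dv_\la\rangle=0$. It is essentially self-adjoint, and $\inf\Spec\overline{H_D}=M(\la,h)$.
\end{prop}
\begin{proof}
By \eqref{eqn:split}, $D=D^0+\ad(i\eta)$, where $D^0$ commutes with $\ad\bd$ and $\la\circ D^0=0$. So $D^0$ preserves \eqref{eqn:kernel}, and $\varphi\circ D^0=0$. Hence $H^0(uv_\la)=-i(D^0u)v_\la$ defines a symmetric operator, and $H_D=H^0+\rho_\la(\eta)$ has the required properties. An invariant hermitian form on a highest weight module is determined by its value at $(v_\la,v_\la)$. This gives uniqueness.

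Fix $F$, and let $\mm=\{x\in\LLL_\CC\mid x_F=0\}$. Then $[\g_F,\mm]\subseteq\mm$ and $\la(\mm)=0$. With $U_F=U(\g_F^{\pol})$, it follows that
$$U_F\mm U_Fv_\la\subseteq U(\nn^+)\mm v_\la\perp v_\la .$$
So the operators in $\rho_\la(\mm)$ have vanishing matrix coefficients on $L_F(\la)$. For $x\in\g_F$, the formula for $D$ in Proposition~\ref{prop:der} gives $Dx-i[X_F,x]\in\mm$. Therefore $\langle v,H_Dw\rangle-\langle v,\rho_\la(X_F)w\rangle$ is an invariant hermitian form on $L_F(\la)$. It vanishes at $(v_\la,v_\la)$, so it is zero.

By continuity, $\bigcup_FL_F(\la)$ is dense in $L(\la)$ for the graph norm of $H_D$. The greatest lower bound of $H_D$ is thus $\inf_Fm(X_F)$. For $h_d>0$ this is $M(\la,h)$, by Proposition~\ref{prop:finite}(3). For $h_d\leq0$, the same proposition and Lemma~\ref{lem:degenerate} show that both numbers are $-\infty$, unless $h$ is constant. In that case $D=0$ and both are $0$.

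Finally, put $A=\rho_\la(\bd)+1\geq1$. The space $L(\la)$ is $A$-invariant and contains a total set of eigenvectors, so it is a core for all powers of $\overline A$. By \eqref{eqn:square}, $M(\la,a\pm\eta)\geq-\frac12\la_c\|\eta\|^2$. Since $\Spec a$ is discrete, $\Phi(a,a\pm\xi^0/K)=0$ for large $K$. By superadditivity, $Ka\pm h$ satisfies the PEC for large $K$. So $\pm H_D\leq K'A$ for some $K'$. The same applies to $i[H_D,A]=\rho_\la(D\bd)$, which is the Hamiltonian of an inner derivation.

We now use the commutator theorem \cite[Theorem~X.36$'$]{RS75}. It states that if a symmetric form $H$ and the form $i[H,\overline A]$ are both bounded by multiples of $\overline A$, then $H$ defines an operator that is essentially self-adjoint on every core of $\overline A$. Hence $H_D$ is essentially self-adjoint.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:A}.}
The first assertion is Proposition~\ref{prop:ham}. That proposition and Lemma~\ref{lem:degenerate} settle the case $\la_ch_d\leq0$. For $\la_ch_d>0$, Propositions~\ref{prop:der} and \ref{prop:ham} turn (1) and (2) into the two assertions of Theorem~\ref{thm:three} for $b=h/h_d$.\hfill\qedsymbol

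\begin{remark}\label{rem:continuous}
The algebraic modules of \cite{Ne10,MN17b} allow any integral weight with $\la^0\in\RR^J$. For a suitable $\zeta\in(2\ZZ)^J$, conjugation by $e^{i\tau\zeta}$, which preserves each $\LLL_F$, makes $a-\partial$ bounded. Taking $\nu=a-\partial$ then turns $\la$ into a continuous weight. In this way Theorem~\ref{thm:A} covers all these highest weights.
\end{remark}

\begin{example}\label{ex:third}
In type $A_J^{(1)}$, take $J=\NN\times\{+,-\}$, $\nu=0$ and $\la=(1,0,0)$, so that $a=\partial$. For $\varepsilon_n,\eta_n\in[0,\frac12]$ with $(\eta_n)\in\ell^2$, consider the regular generator
$$b=\partial+\bigoplus_{n\in\NN}\begin{pmatrix}\frac12-\varepsilon_n&\eta_ne^{-i\tau}\\ \eta_ne^{i\tau}&\varepsilon_n-\frac12\end{pmatrix}.$$
It is an inner perturbation of its diagonal part, which is aligned. On the span of $f_{n,+}$ and $e^{i\tau}f_{n,-}$, the operator $b-\frac12$ has the matrix $\big(\begin{smallmatrix}-\varepsilon_n&\eta_n\\ \eta_n&\varepsilon_n\end{smallmatrix}\big)$. For the gap $(0,1)$, the value $\mu=\frac12$ is a minimiser by symmetry, and only these planes contribute. Theorem~\ref{thm:B} gives
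$$M(\la,b)=-\sum_{n\in\NN}\Big(\sqrt{\varepsilon_n^2+\eta_n^2}-\varepsilon_n\Big).$$
Take $\eta_n=\frac1{2n}$. For $\varepsilon_n=0$, the PEC fails. For $\varepsilon_n=\frac1{2\sqrt n}$ it holds, although the block of $b$ between the eigenvalues $0$ and $1$ of $a$ is not of trace class. By Lemma~\ref{lem:commute}, there is then no decomposition as in Theorem~\ref{thm:A} with $y=0$.
\end{example}

\end{document}
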